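\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\dcup}{\mathbin{\dot\cup}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Chee's conjecture and $t$-designs of bounded excess}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $t$-design whose points are the edges of $K_n$ is graphical if every
permutation of the vertices preserves it. Chee conjectured in 1992 that no
nontrivial simple graphical $t$-design with $t \geq 5$ has block size $t+1$.
We prove this conjecture. For arbitrary block size $k$ and $t \geq 2$, we show
that $n \min(n,t) = O((k-t)^2)$, so that each value of $k-t$ occurs for only
finitely many nontrivial simple graphical designs. We also show that, when
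$k-t$ is fixed and $v$ is large, a primitive automorphism group of any
nontrivial simple $t$-design on $v$ points has order less than
$v^{1+\log_2 v}$, whatever the strength $t \geq 2$ and the index.
\end{abstract}

\maketitle

\section{Introduction}

A $t$-$(v,k,\lambda)$ \emph{design} consists of a set $X$ of $v$ points and a
set $\cB$ of $k$-subsets of $X$, the \emph{blocks}, such that any $t$ points
are contained in exactly $\lambda$ blocks. Thus our designs are simple. A
design is \emph{nontrivial} if $t<k<v$ and some, but not all, of the
$k$-subsets are blocks. It is \emph{graphical} if $X$ is the edge set of the
complete graph $K_n$ on a vertex set $V$ and $\cB$ is invariant under
$\Sym(V)$. The blocks then form a family of $k$-edge graphs on $V$ that is
closed under isomorphism.

Early examples were given by Alltop \cite{Alltop} and by Kramer and Mesner
\cite{KM}, and Chouinard, Kramer, and Kreher \cite{CKK} found all those of
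index at most two. Chee \cite{Chee1991} determined the graphical designs with
$k \leq 4$ and showed in \cite{Chee1992} that there is no nontrivial one with
$(t,k)=(4,5)$. He conjectured there that the same is true whenever $k=t+1$ and
$t \geq 5$. The case $t=5$ is known; see \cite[Appendix A]{CheeKaski}.
According to \cite{Chee2026}, where the conjecture is recorded as open, Mori
proved it in 1994 for $k \leq 8$ and for $k \leq n$.

Two kinds of finiteness theorem are also known. Betten, Klin, Laue, and
Wassermann \cite{BKLW} used Kramer--Mesner matrices with polynomial entries to
prove finiteness in several cases, including $k=t+1$, and Chee \cite{Chee2001}
treated $k \leq 4t/3$. That method fixes $t$ and $k$ and lets $n$ grow.
Recently, Chee \cite{Chee2026} allowed $t$ and $k$ to vary and proved
finiteness for each fixed $\lambda$.

We let both $t$ and $\lambda$ vary and fix only the \emph{excess} $k-t$. The
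$k$-subsets that are not blocks form a second design with the same group, and
no orbit can belong to both. We derive the two designs at a set chosen so that
a large group survives. If the excess is small, a moment calculation then
shows that both derived designs contain the same orbit of matchings. For
excess one, a sharper count leaves a finite range, which we eliminate by
comparing orbit sizes. This gives the following classification.

\begin{theorem}
\label{thm:main}
Let $t \geq 2$ and $\lambda \leq \frac12\bigl(\binom n2 - t\bigr)$. A
nontrivial graphical $t$-$\bigl(\binom n2, t+1, \lambda\bigr)$ design exists if
and only if $(t,n,\lambda)$ is one of
\begin{equation}
\label{eq:list}
(2,5,4),\quad (2,6,1),\quad (2,8,6),\quad (2,8,10),\quad (2,11,25),\quad
(3,5,1).
\end{equation}
In particular, Chee's conjecture is true.
\end{theorem}

The restriction on $\lambda$ only selects one design from each complementary
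pair. For larger excess, we bound all the parameters.

\begin{theorem}
\label{thm:excess}
There is an absolute constant $C$ such that every nontrivial graphical
$t$-$\bigl(\binom n2, t+d, \lambda\bigr)$ design with $t \geq 2$ satisfies
\[
n \min(n,t) \leq C d^2.
\]
For each $d$ there are only finitely many such designs. They have $t=O(d^2)$,
and the largest $n$ that occurs is $2d^2+O(d)$.
\end{theorem}

The argument extends from graphs to uniform hypergraphs and to product
actions. Together with a theorem of Mar\'oti \cite{Maroti}, it yields a result
about all primitive groups.

\begin{theorem}
\label{thm:primitive}
For every $d$ there is a $v_0$ with the following property. If $G$ is a
point-primitive group of automorphisms of a nontrivial $t$-$(v,t+d,\lambda)$
design with $t \geq 2$ and $v \geq v_0$, then $|G| < v^{1+\log_2 v}$.
\end{theorem}

For $d=1$, this bound is sharp to within a factor of four, as the design of
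points and planes of a binary affine space shows.

\section{Preliminaries}

The parameters $t$ and $\lambda$ are the \emph{strength} and the \emph{index}
of a design. Following \cite{Chee2026}, we put
\[
q = v-t \qquad\text{and}\qquad d = k-t.
\]
A design with $0<d<q$ is nontrivial exactly when $0<\lambda<\binom qd$. Its
\emph{complement}, whose blocks are the $k$-subsets outside $\cB$, is then a
nontrivial design of index $\binom qd-\lambda$ with the same automorphisms.

For $|F| \leq t$, the proportion of blocks containing $F$ equals the
proportion of all $k$-subsets containing $F$. Consequently, every function
\begin{equation}
\label{eq:poly}
B \longmapsto \sum_{F \subseteq B,\ |F| \leq t} c_F
\end{equation}
has the same mean over the blocks of a nonempty $t$-design as over all
$k$-subsets.

Let $R \subseteq X$ with $|R| < t$. The design \emph{derived at $R$} has
point set $X \setminus R$ and blocks $B \setminus R$, where $R \subseteq B \in
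\cB$. It has strength $t-|R|$ and the same $q$, $d$, and $\lambda$ as the
original design. Derivation therefore preserves nontriviality, and every
automorphism that stabilizes $R$ acts on the derived design.

We use three known results. The first is due to Wilson \cite{Wilson}; a short
proof is given in \cite[Lemma 3.1]{Chee2026}.

\begin{lemma}[Wilson]
\label{lem:wilson}
A nontrivial $t$-$(v,k,\lambda)$ design has $v>k+t$. In particular, $q>v/2$.
\end{lemma}

The second collects the determinations for small strength that are tabulated
in \cite[Appendix A]{CheeKaski}; see also \cite{BKLW,Chee1991,Chee1992}.

\begin{theorem}
\label{thm:small}
Theorem~\ref{thm:main} holds for $2 \leq t \leq 5$.
\end{theorem}

The third follows from \cite[Theorem 1.1]{Maroti}. It depends on the
classification of finite simple groups and is needed only for
Theorem~\ref{thm:primitive}.

\begin{theorem}[Mar\'oti]
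\label{thm:maroti}
Let $G$ be a primitive group of degree $v>24$ with $|G| \geq v^{1+\log_2 v}$.
Then $(A_m)^\ell \leq G \leq S_m \wr S_\ell$, acting on the $\ell$-tuples of
$r$-subsets of an $m$-set, for some $\ell \geq 1$ and $1 \leq r \leq m/2$.
\end{theorem}

\section{Reduction to Small Strength}
\label{sec:reduction}

In this section and the next, all designs are nontrivial and graphical, with
$t \geq 2$ and $k=t+1$. Thus $0<\lambda<q$. Every graph is padded with
isolated vertices so that its vertex set is $V$. We write $\dcup$ for disjoint
union and $C_i$ for the cycle of length $i$. The graph $W(i,j,h)$ consists of
$i$ triangles and $j$ pendant edges that share one vertex and are otherwise
disjoint, together with $h$ isolated edges.

Let $T$ be a graph with $t$ edges. A \emph{profile} of $T$ is the list of the
sizes of the orbits of some group of automorphisms of $T$ on the $q$ non-edges
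of $T$. Entries equal to zero are ignored. The next lemma is one row of the
Kramer--Mesner equations \cite{KM}.

\begin{lemma}
\label{lem:profile}
The non-edges $e$ for which $T+e$ is a block form a union of orbits, of total
size $\lambda$. Hence $\lambda$ is the sum of some, but not all, of the entries
of each profile of $T$.
\end{lemma}

\begin{proof}
Exactly $\lambda$ blocks contain $T$, and non-edges in the same orbit give
isomorphic graphs $T+e$.
\end{proof}

The \emph{full star} at a vertex is the set of the $n-1$ edges containing it.
Derivation at a full star gives a graphical design on $n-1$ vertices. This
operation comes from \cite{CKK}, and we use it as in \cite[Proposition
3.3]{Chee2026}: repeating it while the strength exceeds the number of vertices
leads to a design with $2 \leq t \leq n$ and unchanged $q$ and $\lambda$. We
first exclude the two largest values of $t$ in this range.

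\begin{lemma}
\label{lem:top}
There is no design with $t \in \{n-1,n\}$.
\end{lemma}

\begin{proof}
If $t=n-1$, a full star has a profile with one entry, contrary to
Lemma~\ref{lem:profile}. Let $t=n$, so that $n \geq 6$ by
Lemma~\ref{lem:wilson}. The graph $W(1,n-3,0)$ has profile $2(n-3),
\binom{n-3}2$. Passing to the complement if necessary, we have
$\lambda=2(n-3)$. The rotations of $C_n$ have orbits of size $n$ or $n/2$ on
its non-edges, so $n$ divides $2\lambda=4n-12$. Hence $n \in \{6,12\}$. But
then $(n/3)K_3$ has a profile with one entry.
\end{proof}

We next show that the known examples cannot be reached by derivation.

\begin{lemma}
\label{lem:extension}
No design with parameters in \eqref{eq:list} is derived at a full star from a
graphical design.
\end{lemma}

\begin{proof}
The larger design would have $(t,n,\lambda)$ equal to one of
\[
(7,6,4),\quad (8,6,1),\quad (8,7,1),\quad (13,12,25),\quad (10,9,10),\quad
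(10,9,6).
\]
The first two violate Lemma~\ref{lem:wilson}. For the third, delete the edges
of a triangle from $K_5$ and add an isolated edge. The profile $3,4,6$ excludes
$\lambda=1$. For the fourth, $K_5 \dcup 3K_2$ has profile $5,6,12,30$, which
excludes $\lambda=25$.

Let $(t,n)=(10,9)$. The graph $W(3,1,0)$ has profile $1,1,6,6,12$, which
excludes $\lambda=10$. One of its orbits of size $1$ produces $W(3,2,0)$, so
this graph is not a block when $\lambda=6$. On the other hand, $W(2,4,0)$ has
profile $4,6,16$, and its orbit of size $6$ produces $W(3,2,0)$. So this graph
is a block when $\lambda=6$, a contradiction.
\end{proof}

\section{Proof of the Classification Theorem}

It remains to exclude $6 \leq t \leq n-2$. This lies within the range
attributed to Mori in \cite{Chee2026}. We give an independent proof, so that
Theorem~\ref{thm:main} does not rest on that result. Throughout this section,
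$6 \leq t \leq n-2$, the integer $m \geq 4$ is the least one with $\binom m2
\geq t$, and
\[
w=n-m, \qquad r=\binom m2-t \leq m-2, \qquad z=n-1-t \geq 1.
\]

\begin{lemma}
\label{lem:range}
We have $n \leq 3m+5$.
\end{lemma}

\begin{proof}
Suppose that $w \geq 2m+6$, so that $w \geq 14$, and fix an $m$-subset $A$ of
$V$. For a $t$-edge graph inside $A$, the $\binom w2$ edges avoiding $A$ lie
in one orbit. Passing to the complement if necessary, we may assume that they
produce no block. Then
\[
\lambda \leq mw+m-2 < \binom{w-2}2,
\]
since twice the difference of the last two terms is $w(w-2m-5)+10-2m>0$.

If a block has an isolated edge and at least $i$ isolated vertices, then
$\lambda \geq \binom{i+2}2$. Indeed, after deleting that edge, we obtain a copy
of the block by joining any two isolated vertices.

For $j=1,2,3$, let $T_j$ consist of $t-j$ edges inside $A$ and $j$ disjoint
edges avoiding $A$. If $T_j+e$ is a block and $e$ is disjoint from one of these
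$j$ edges, the preceding observation gives
\begin{equation}
\label{eq:isolated}
\lambda \geq \binom{w-2j}2.
\end{equation}
For $j=1$ this is false, so $e$ must meet the edge outside $A$. Hence
\[
\lambda \leq 2(n-2) \leq 3w-10 < \binom{w-4}2.
\]
Now \eqref{eq:isolated} is false for $j=2$, so in that case $e$ must meet both
edges outside $A$, and $\lambda \leq 4$. For $j=3$, no edge meets all three
edges outside $A$. Thus \eqref{eq:isolated} holds and gives $\lambda \geq 28$,
a contradiction.
\end{proof}

Lemma~\ref{lem:range} says that
\begin{equation}
\label{eq:range}
t+z \leq 3m+4.
\end{equation}
Since $t>\binom{m-1}2$, it follows that $m \leq 9$, $t \leq 30$, and $z \leq
12$. One set of parameters in this range needs separate treatment.

\begin{lemma}
\label{lem:sporadic}
There is no design with $(t,n)=(6,10)$ and $\lambda \in \{15,24\}$.
\end{lemma}

\begin{proof}
Here $q=39$, so we may assume that $\lambda=15$. We apply
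Lemma~\ref{lem:profile} to four graphs.
\begin{enumerate}
\item $W(0,6,0)$ has profile $3,3,15,18$. The orbit of size $15$ is used, so
$W(1,4,0)$ is a block.
\item $W(1,3,0)$ has profile $3,4,6,6,8,12$. The orbit of size $4$ produces
$W(1,4,0)$, so the sum is $3+4+8$. An orbit of size $6$ produces $W(1,3,1)$,
which is therefore not a block.
\item $W(2,0,0)$ has profile $4,5,10,20$. The orbit of size $10$ is used, so
$W(2,0,1)$ is a block.
\item $W(0,4,2)$ has profile $1,4,4,4,4,6,16$. Reduction modulo $4$ shows that
the orbit of size $6$ is used, so $W(1,2,2)$ is a block.
\end{enumerate}
Finally, $W(1,2,1)$ has profile $1,2,3,3,4,4,4,6,6,6$. Its three orbits of odd
size produce $W(2,0,1)$, $W(1,3,1)$, and $W(1,2,2)$. Exactly two of these are
blocks, so $\lambda$ is even, a contradiction.
\end{proof}

\begin{proposition}
\label{prop:terminal}
There is no design with $6 \leq t \leq n-2$.
\end{proposition}

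\begin{proof}
The star $W(0,t,0)$ has profile $\binom t2, tz, z, \binom z2$. Passing to the
complement if necessary, we assume that the first orbit is not used. Then
\begin{equation}
\label{eq:star}
\lambda = z(\beta t+\varepsilon), \qquad \beta \in \{0,1\}, \qquad
\varepsilon \in \Bigl\{0,\ 1,\ \frac{z-1}2,\ \frac{z+1}2\Bigr\}.
\end{equation}
The cycle $C_t$ has a profile in which every entry except $\binom{z+1}2$ is a
multiple of $t/2$. Hence $2\lambda \equiv 0$ or $z(z+1) \pmod t$, and so
\begin{equation}
\label{eq:cycle}
\varepsilon \in \Bigl\{0,\ \frac{z+1}2\Bigr\}
\quad\text{unless $t$ divides $2z$ or $z(z-1)$.}
\end{equation}

Suppose that $z \leq t$, and put $u=t-z$. The graph $W(0,u,z)$ has profile
$2z$, $2z(z-1)$, $2zu$, $\binom u2$. Therefore
\begin{equation}
\label{eq:matching}
\beta t+\varepsilon = 2j \qquad\text{or}\qquad
\beta t+\varepsilon = 2j+\frac{u(u-1)}{2z}
\end{equation}
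for some $j \in \{0,1,z-1,z,u,u+1,t-1,t\}$. In the first equation, $\beta=0$
requires $\varepsilon=2j$. If $\beta=1$, then $j \leq 1$ or $j \geq t-1$ would
force $t \leq 5$, so
\[
t \in \{2z-2\pm\varepsilon,\ 2z\pm\varepsilon\}.
\]
The second equation differs from the first only if $u \geq 2$. It requires
that $z$ divide $u(u-1)$, and $\beta t+\varepsilon \leq t+(z+1)/2$ gives $u
\leq 3z+1$.

If $z>t$, then \eqref{eq:range} leaves thirteen pairs $(t,z)$, all with $t
\leq 9$. For these we use the profile $2t(t-1)$, $2t(n-2t)$, $\binom{n-2t}2$ of
$tK_2$ in place of \eqref{eq:matching}. Table~\ref{tab:first} lists all
solutions of these conditions that satisfy \eqref{eq:range}, \eqref{eq:star},
and \eqref{eq:cycle}.

\begin{table}[ht]
\caption{The remaining parameters. An entry $t(\lambda_1,\lambda_2,\ldots)$
gives a strength and its possible indices.}
\label{tab:first}
\small
\begin{tabular}{c|l}
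$z$ & \\ \hline
2 & $7(14)$, $8(19)$, $9(\mathbf{21})$ \\
3 & $6(3,18,21,\mathbf{24})$, $8(\mathbf{30})$, $9(27,33)$, $12(36,42)$,
    $13(45)$, \\
  & $22(\mathbf{6})$, and $t(6)$ for every other $t$ with $6 \leq t \leq 25$ \\
4 & $6(24)$, $8(6,\mathbf{32},\mathbf{38})$, $9(10)$, $12(52)$, $16(74)$,
    $17(78)$ \\
5 & $7(50)$, $8(40)$, $10(10,50,60)$, $11(15,\mathbf{55},\mathbf{70})$,
    $13(\mathbf{80})$, $16(95)$, $20(10,105,115)$ \\
6 & $9(75)$, $10(6,\mathbf{60},\mathbf{66})$, $12(15,72,87)$, $13(21)$,
    $15(\mathbf{96})$, $16(\mathbf{117})$, $22(\mathbf{132})$ \\
7 & $8(28,84)$, $9(28)$, $10(98)$, $12(\mathbf{84})$, $14(21,98,105,119)$,
    $15(28)$, $16(140)$, $18(154)$ \\
8 & $6(36)$, $7(28,84)$, $14(112)$, $16(28,128,156)$, $17(36)$ \\
9 & $6(54)$, $7(45)$, $11(144)$, $12(144)$, $13(162)$, $16(144)$ \\
10 & $6(10,60,70)$, $9(145)$ \\
12 & $7(84)$
\end{tabular}
\end{table}

Now delete $r$ edges from $K_m$, forming a matching if $r \leq 2$ and a cycle
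if $r \geq 3$. They cover $\rho$ vertices, where $\rho=2r$ or $\rho=r$,
respectively. The resulting graph has profile
\[
r,\qquad \rho w,\qquad (m-\rho)w,\qquad \binom w2.
\]
The only indices in Table~\ref{tab:first} that are sums of entries of this
profile are those in bold. Lemma~\ref{lem:sporadic} excludes the one with
$t=6$. For each of the others, Table~\ref{tab:second} gives a profile that
contradicts Lemma~\ref{lem:profile}.
\end{proof}

\begin{table}[ht]
\caption{The last eleven cases.}
\label{tab:second}
\small
\begin{tabular}{cc|c|l|l}
$t$ & $n$ & $\lambda$ & graph & profile \\ \hline
8 & 12 & 30 & $C_4 \dcup 4K_2$ & $2,24,32$ \\
8 & 13 & 32, 38 & $K_3 \dcup 5K_2$ & $30,40$ \\
9 & 12 & 21 & $3K_3$ & $3,27,27$ \\
10 & 17 & 60, 66 & $K_3 \dcup 7K_2$ & $42,84$ \\
11 & 17 & 55, 70 & $C_5 \dcup 6K_2$ & $5,60,60$ \\
12 & 20 & 84 & $C_4 \dcup 8K_2$ & $2,64,112$ \\
13 & 19 & 80 & $C_7 \dcup 6K_2$ & $7,7,60,84$ \\
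15 & 22 & 96 & $K_4 \dcup 9K_2$ & $72,144$ \\
16 & 23 & 117 & $3K_3 \dcup 7K_2$ & $27,84,126$ \\
22 & 26 & 6 & $6K_3 \dcup 4K_2$ & $24,135,144$ \\
22 & 29 & 132 & $K_5 \dcup 12K_2$ & $120,264$
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The designs in \eqref{eq:list} exist by Theorem~\ref{thm:small}. Conversely,
take a design with $\lambda \leq q/2$, and derive it at full stars for as long
as its strength exceeds its number of vertices. The last design has $2 \leq t
\leq n$ and the same $q$ and $\lambda$. By Lemma~\ref{lem:top} and
Proposition~\ref{prop:terminal}, its strength is at most $5$, so its parameters
appear in \eqref{eq:list} by Theorem~\ref{thm:small}.
Lemma~\ref{lem:extension} shows that no derivation took place.
\end{proof}

\section{Bounds for Arbitrary Excess}

We now allow any block size. The simplest form of the moment argument already
gives the best possible bound on $n$ in terms of $k$.

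\begin{proposition}
\label{prop:two}
A nontrivial graphical design with $t \geq 2$ has $n \leq 2k(k-1)-1$. For
every $k \geq 3$, equality holds for some design with $t=2$.
\end{proposition}

\begin{proof}
The proportion of pairs of edges of $K_n$ that share a vertex is $4/(n+1)$. By
\eqref{eq:poly}, a block contains $2k(k-1)/(n+1)$ such pairs on average. If
this number is less than $1$, then the design and its complement each have a
block that is a matching. This is impossible, as the $k$-edge matchings form
one orbit.

Since $\Sym(V)$ has two orbits on pairs of edges, the copies of a graph form a
$2$-design whenever the proportion of its pairs of edges that share a vertex
is $4/(n+1)$. This is the criterion of Alltop \cite{Alltop}. For
$n=2k(k-1)-1$, it is satisfied by $W(0,2,k-2)$.
\end{proof}

For $k=5$, the bound is $n \leq 39$. Chee and Kaski \cite{CheeKaski} obtained
this value by proving $n \leq 537$ and searching the remaining range by
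computer. Their proof, which follows \cite{BKLW}, also begins by placing the
matchings in one member of a complementary pair.

To take advantage of higher strength, we replace the first moment by truncated
inclusion--exclusion. The next lemma assumes no symmetry.

\begin{lemma}
\label{lem:sieve}
Let $A$ be an $a$-subset of $V$, let $R$ be a set of edges inside $A$, and put
$Y=E(K_n)\setminus R$. Let $2 \leq s<\kappa$, and suppose that
\[
\kappa(\kappa+a) \leq 10^{-6} sn.
\]
Then every nonempty $s$-design on $Y$ with block size $\kappa$ has a block that
is a matching avoiding $A$.
\end{lemma}

\begin{proof}
Put $j=\lfloor s/2\rfloor$ and $\theta=\kappa(\kappa+a)/n$. Then $\theta \leq
3\cdot10^{-6}j$ and $\kappa+a \leq 10^{-6}n$, and in particular $|Y| \geq
n^2/3$. An edge of a set $F \subseteq Y$ is \emph{free in $F$} if it is
disjoint from $A$ and from all other edges of $F$. Call $F$ \emph{closed} if
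it has no free edge. Let $g(F)=1$ if every edge of $F$ is free, and let $g(F)=0$
otherwise. We show that $g$ has positive mean over the blocks.

M\"obius inversion gives $g(B)=\sum_{F\subseteq B}c_F$, where
\[
c_F=\sum_{E\subseteq F}(-1)^{|F\setminus E|}g(E)
\qquad\text{and}\qquad |c_F| \leq 2^{|F|}.
\]
If $e$ is free in $F$, then the terms for $E$ and $E\cup\{e\}$ cancel. So
$c_F=0$ unless $F$ is closed. Define
\[
P(B)=\sum_{\substack{F\subseteq B\\ |F|<j}}c_F
\qquad\text{and}\qquad
Q(B)=\sum_{\substack{F\subseteq B\text{ closed}\\ j\leq|F|\leq2j}}6^{|F|}.
\]
We claim that $|g-P| \leq Q$. Let $U$ be the set of edges of $B$ that are not
free in $B$. It contains every closed subset of $B$, so $g(B)=P(B)$ if
$|U|<j$. Otherwise $g(B)=0$. Every subset of $U$ of size less than $j$ then lies
in a $j$-subset $J$ of $U$, and $\sum_{F\subseteq J}2^{|F|}=3^j$, so
\[
|P(B)| \leq 3^j\binom{|U|}{j}.
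\]
Each such $J$ lies in a closed set $F\subseteq B$ with $|F| \leq 2j$, obtained
by adding a neighbouring edge of $B$ for each edge of $J$ that avoids $A$. A
given $F$ contains at most $2^{|F|}$ sets $J$, and $3^j \leq 3^{|F|}$. This
proves the claim.

Write $\mathbb E$ for the mean over all $\kappa$-subsets of $Y$. Since $2j \leq
s$, the function $P-Q$ has the form \eqref{eq:poly} for strength $s$. The mean
of $g$ over the blocks is therefore at least
\begin{equation}
\label{eq:sandwich}
\mathbb E(P-Q) \geq \mathbb E g-2\,\mathbb E Q.
\end{equation}
Choosing the edges one at a time, we find that
\[
\mathbb E g \geq \Bigl(1-\frac{2(a+2\kappa)}n\Bigr)^{\kappa}
\geq \exp(-8\theta).
\]

A random $\kappa$-subset contains a given $F$ with probability at most
$(3\kappa/n^2)^{|F|}$. Put $y=36\kappa/n^2$. Each connected component of a
closed set either is a single edge meeting $A$ or has at least two edges. There
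are at most $4^in^{i+1}$ connected subgraphs of $K_n$ with $i$ edges, since
each is the image of one of the at most $4^i$ unlabelled trees with $i$ edges.
As $4ny \leq 1/2$, the sum of $y^{|F|}$ over all possible components $F$ is at
most
\[
any+n\sum_{i\geq2}(4ny)^i
\leq \frac{36a\kappa+41472\kappa^2}{n} \leq 41472\,\theta.
\]
A closed set is determined by its components, so
\[
\mathbb E Q \leq 2^{-j}\sum_{F\neq\emptyset\text{ closed}}y^{|F|}
\leq 2^{-j}\bigl(\exp(41472\,\theta)-1\bigr).
\]
It follows that
\[
\frac{2\,\mathbb E Q}{\mathbb E g}
\leq 2^{1-j}\bigl(\exp(41480\,\theta)-1\bigr)
\leq 2^{1-j}\bigl((3/2)^j-1\bigr)<1.
\]
Hence \eqref{eq:sandwich} is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:excess}]
The group $\Sym(V\setminus A)$ is transitive on the $\kappa$-edge matchings
avoiding $A$. So the inequality assumed in Lemma~\ref{lem:sieve} fails for
every nontrivial design on $Y$ that is invariant under this group, since the
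lemma would apply both to the design and to its complement.

If $t \leq 2d$, take $A=\emptyset$, $s=t$, and $\kappa=k \leq 3d$. This gives
$nt<9\cdot10^6d^2$.

Let $t>2d$, and put $s=2d$. Derive at full stars for as long as the resulting
strength is at least $s$. We reach a nontrivial graphical design on $n'$
vertices whose strength $t'$ satisfies $0 \leq t'-s<n'-1$. By
Lemma~\ref{lem:wilson}, $\binom{n'}2 \geq q>\frac12\binom n2$, so $n \leq
2n'$. Choose a set $R$ of $t'-s$ edges inside a set $A$ of at most
$3\sqrt{n'}$ vertices, and derive at $R$. The result has strength $s$ and block
size $3d$. Hence
\[
3d\bigl(3d+3\sqrt{n'}\bigr)>2\cdot10^{-6}dn'.
\]
Thus $n'=O(d+\sqrt{n'})$, so $n'=O(d)$ and $n^2=O(d^2)$. In both cases,
$n\min(n,t) \leq Cd^2$ for an absolute constant $C$.

In particular, $n$ is bounded in terms of $d$, and there are finitely many
designs. If $t \leq n$, then $t^2 \leq Cd^2$, and otherwise $t<n^2 \leq Cd^2$.
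Finally, if $\min(n,t) \geq C/2$, then $n \leq 2d^2$. If not, then $n$ or $t$
is bounded, and in the latter case Proposition~\ref{prop:two} gives $n \leq
2d^2+O(d)$. The same proposition provides a design with $t=2$ and
$n=2d^2+6d+3$.
\end{proof}

\section{Primitive Groups}

We now treat the groups in Theorem~\ref{thm:maroti}. The additional task is to
find a set of prescribed size at which to derive, while fixing only a few of
the underlying symbols.

\begin{proposition}
\label{prop:product}
Let $V_1,\ldots,V_\ell$ be sets of size $m$, let $1 \leq r \leq m/2$, and put
$X=\prod_i\binom{V_i}r$. If $\prod_i\Alt(V_i)$ preserves a nontrivial design on
$X$ with strength $t \geq 2$ and excess $d$, then
\[
m \leq 1600\,d^2r^2\ell.
\]
\end{proposition}

\begin{proof}
Suppose that $m>1600\,d^2r^2\ell$. We have $r\ell \geq 2$, because
$\Alt(V_1)$ is transitive on the $k$-subsets of $V_1$.

The \emph{star} of $x\in V_1$ is the set of points whose first coordinate
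contains $x$. Derivation at this star deletes $x$ from $V_1$. Derive at stars
for as long as the resulting strength is at least $2$, and keep the names
$V_i$, $X$, and $t$ for the last design. Write $m_i=|V_i|$. By
Lemma~\ref{lem:wilson}, more than half of the points remain, so $m_1>m/2$. A
star has $r|X|/m_1$ points, and hence
\begin{equation}
\label{eq:remainder}
0 \leq t-2<r|X|/m_1.
\end{equation}

Put $a=r+\lceil2\sqrt m\rceil$. Choose $A_i\subseteq V_i$ of size $a$ for $i
\leq 2$ and of size $r$ for $i \geq 3$. Then $|V_i\setminus A_i| \geq m/4$.
Let $H=\prod_i\Alt(V_i\setminus A_i)$. Call a point \emph{outer} if its $i$th
coordinate avoids $A_i$ for every $i$. The proportion $\delta$ of points that
are not outer satisfies
\begin{equation}
\label{eq:delta}
\delta \leq \sum_i\frac{r|A_i|}{m_i}
\leq \frac{2r^2\ell}m+\frac{12r}{\sqrt m}<\frac{0.302}{d}.
\end{equation}

We construct an $H$-invariant set $R$ of $t-2$ points, none of them outer.
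Partition $X$ into classes according to the intersections of the coordinates
with the sets $A_i$. Each class is $H$-invariant. Start with the vector
$(r,\ldots,r)$ and repeatedly subtract $1$ from its last nonzero entry. For $0
\leq j<r\ell$, say that a class has \emph{level} $j$ if its intersection sizes
form the vector reached after $j$ steps. The classes of level $j$ contain no
outer point and have a common size $N_j$, with
\[
N_0=1 \qquad\text{and}\qquad N_{j+1} \leq mN_j.
\]
For $j \leq r\ell-2$, there are at least $m$ classes of level $j$. Indeed, if
$r \geq 2$, the first entry of the vector lies between $2$ and $a-2$, giving at
least $\binom a2$ classes. If $r=1$, the first two entries equal $1$, giving at
least $a^2$ classes. At the top level the vector is $(1,0,\ldots,0)$, and
\[
N_{r\ell-1}=\frac{r(1-\delta)|X|}{m_1-a-r+1}>\frac{t-2}2
\]
by \eqref{eq:remainder} and \eqref{eq:delta}. We can therefore assemble $R$
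greedily, from the top level down, using at most one class of the top level and
fewer than $m$ classes of each other level.

Derivation at $R$ gives a nontrivial $H$-invariant $2$-design on $X\setminus R$
with block size $\kappa=d+2 \leq 3d$. Call a $\kappa$-set \emph{generic} if its
points are outer and any two of them are disjoint in every coordinate. Since
$\kappa r+2 \leq m/4$, the generic sets form one $H$-orbit.

The proportion of points of $X\setminus R$ that are not outer is at most
$\delta$. The proportion of pairs of outer points that intersect in some
coordinate is at most $4r^2\ell/m$. By \eqref{eq:poly}, the number of non-outer
points in a block, plus the number of intersecting pairs of outer points in it,
has mean at most
\[
\kappa\delta+\binom\kappa2\frac{4r^2\ell}m<0.906+\frac{18}{1600}<1.
\]
So some block is generic. The same calculation applies to the complement, which
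is impossible because the generic sets form one orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primitive}]
Fix $d$, and suppose that there is a sequence of counterexamples with
$v\to\infty$. Take logarithms to base $2$. In the notation of
Theorem~\ref{thm:maroti}, put $L=\log\binom mr$. Then
\[
\log v=\ell L, \qquad L \geq r\log(m/r) \geq r, \qquad\text{and}\qquad
\frac{\log|G|}{(\log v)^2} \leq \frac{m\log m+\log\ell}{\ell L^2}.
\]
It suffices to show that the last fraction tends to zero along a subsequence.
This is clear if $m$ is bounded, since then $\ell\to\infty$. Otherwise we may
assume that $m\to\infty$. Then $L\to\infty$, so $\log\ell=o(\ell L^2)$. If
$r>m^{2/3}$, we have $\ell L^2 \geq m^{4/3}$. If $r \leq m^{2/3}$,
Proposition~\ref{prop:product} gives
\[
\ell L^2 \geq \frac{\ell r^2(\log m)^2}9 \geq \frac{m(\log m)^2}{14400\,d^2}.
\]
In either case, $m\log m=o(\ell L^2)$.
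\end{proof}

\section{Concluding Remarks}

Theorems~\ref{thm:main} and~\ref{thm:excess} need simplicity, even if one
requires that some $k$-subset not be a block. For $n \geq 2t+2$, there are more
isomorphism classes of graphs with $t+1$ edges than with $t$ edges, because
adding an isolated edge is an injection that misses the star. The
Kramer--Mesner matrix thus has a nonzero rational null vector. Adding a suitable
multiple of it to the all-ones vector and clearing denominators gives a
graphical design of excess one, with repeated blocks allowed, that omits an
isomorphism class.

Theorem~\ref{thm:excess} determines the largest number of vertices
asymptotically, but we do not know whether the bound $t=O(d^2)$ has the right
order. The largest strength is $3$ for $d=1$. It is at least $5$ for $d=2$,
since graphical $5$-$(28,7,93)$ and $5$-$(36,7,165)$ designs exist
\cite[Appendix A]{CheeKaski}. The classification for $d=2$ is now a finite
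problem.

\end{document}
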